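# From Truth Values to States: Sharper Bounds on the Size of rLTL Monitors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robust Linear Temporal Logic (rLTL) grades the violation of a property using five truth values. Mascle et al. showed that an rLTL formula with $n$ subformulas has a monitor with $2^{2^{O(n)}}$ states, as is the case for LTL. With the best known translation into Büchi automata, their construction gives $2^{O(5^n)}$ states.

We improve this bound to $2^{O(3.8^n)}$, and we show that no translation into Büchi automata can lower the base five. We also prove the bound $2^{O(5^k+n^4)}$, where $k$ counts the until, release, eventually, and always subformulas. This bound is optimal in $k$, as some formulas of size $O(k)$ need $2^{5^{k-6}}$ states. Finally, we separate the two logics. Every LTL formula has a monitor with $2^{O(1.619^n)}$ states, while some rLTL formulas need $2^{1.63^n}$ states. The lower bounds on monitors hold for monitorable formulas over two atomic propositions.

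## 1 Introduction

A runtime monitor reads an execution of a system and reports after each step what is already known about a specification. Since it is deployed alongside the system, its memory matters. For Linear Temporal Logic (LTL), the monitors of Bauer et al. [2] have $2^{O(2^n)}$ states, where $n$ is the number of distinct subformulas. The base of the inner exponential thus governs how many bits are needed to store a state.

Robust LTL [10] distinguishes four degrees of violation. The main theorem of Mascle et al. [8] states that every rLTL formula has a monitor with $2^{2^{O(n)}}$ states. At this resolution the bound is tight, and it is the same for both logics. It leaves open how large the inner base is and whether the additional truth values require additional states.

We address these questions for two parameters. One is the size $n$. The other is the number $k$ of *fixpoint subformulas*, those whose outermost operator is until, release, eventually, or always.

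For $k$ we determine the base. For formulas of size polynomial in $k$, the worst-case size of a minimal rLTL monitor is $2^{\Theta(5^k)}$, whereas $2^{O(2^k)}$ states suffice for LTL.

For $n$ we lower the base for full rLTL, for the *tame* formulas (in which the antecedents of implications are restricted), and for LTL itself.

| Logic | Bound from earlier translations | This paper |
|---|---|---|
| rLTL | $2^{O(5^n)}$ [8, 10] | $2^{O(3.8^n)}$ |
| tame rLTL | $2^{O(3^n)}$ [1, 8] | $2^{O((1+\sqrt2)^n)}$ |
| LTL | $2^{O(2^n)}$ [2] | $2^{O(\gamma^n)}$ with $\gamma=\frac{1+\sqrt5}{2}<1.619$ |

We then construct rLTL formulas that need $2^{1.63^n}$ states. Since $1.63>\gamma$, worst-case rLTL monitors are superpolynomially larger than worst-case LTL monitors for formulas of the same size. We do not determine the optimal base in $n$, which our results place between $1.63$ and $3.8$.

### Related Work

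The closest work is that of Mascle et al. [8], whose definitions and size measure we use. Following Bauer et al. [2], they apply a subset construction to Büchi automata. Tabuada and Neider [10] provide generalized Büchi automata with $O(5^n)$ states for rLTL. Anevlavis et al. [1] reduce this to $O(3^n)$ by restricting the antecedents of nested implications. Our tame formulas, and the use of three values for them, are modelled on their work.

Doubly exponential lower bounds for LTL are due to Kupferman and Vardi [7]. Kupferman and Rosenberg [6] proved the bound $2^{2^{\Omega(n)}}$ for deterministic automata. Such proofs force an automaton to remember a set of strings, an idea going back to Chandra et al. [4]. We use it as well. Our contribution there is a way of storing five-valued data in few subformulas.

The backward determinism of temporal formulas is classical (see Wilke [11]), and expansion rules for rLTL appear in [10]. Handling next operators with a window of letters is also known (see, e.g., Benedikt et al. [3]). We combine these ideas with standard entropy inequalities [5] and with a weighted count, similar in spirit to Rote's use of invariant polytopes for counting in trees [9].

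## 2 Robust Linear Temporal Logic

Let $P$ be a finite set of propositions and $\Sigma=2^P$. Formulas are built from propositions using $\neg,\wedge,\vee,\to,\mathbf X,\mathbf U,\mathbf R,\Diamond,\Box$. We omit the dots that usually mark robust operators. The size $|\varphi|$ is the number of distinct subformulas of $\varphi$, and $k(\varphi)$ is the number of distinct fixpoint subformulas. We write $[i,j]$ for $\{i,\dots,j\}$.

We identify the truth values $0000<0001<0011<0111<1111$ with $0<1<2<3<4$. The value $V(\sigma,\varphi)$ of $\varphi$ on $\sigma\in\Sigma^\omega$ is defined as follows, where the value *at position $i$* is the value on the suffix starting there.

- A proposition has value 4 if it belongs to $\sigma(0)$, and value 0 otherwise.
- Conjunction is minimum and disjunction is maximum.
- $\neg x$ is 0 if $x=4$, and 4 otherwise.
- $x\to y$ is 4 if $x\le y$, and $y$ otherwise.
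- $\mathbf X\psi$ has the value of $\psi$ at position 1.

For until and release, let $\ell_i$ and $r_i$ be the values of the left and right operand at position $i$.

- An until has value $\max_i\min\{r_i,\ell_0,\dots,\ell_{i-1}\}$.
- For a release, put $m_i=\max\{r_i,\ell_0,\dots,\ell_{i-1}\}$. Its value is 4 iff all $m_i$ are 4. It is at least 3 iff almost all $m_i$ are at least 3, at least 2 iff infinitely many are at least 2, and at least 1 iff some $m_i$ is at least 1.

The operator $\Diamond$ is an until whose left operand is constantly true, and $\Box$ is a release whose left operand is constantly false.

The *verdict* on $u\in\Sigma^*$ is a word in $\{0,?,1\}^4$. Its $i$-th symbol is the $i$-th bit of $V(u\sigma,\varphi)$ if that bit is the same for all $\sigma$, and $?$ otherwise. A *monitor* is a deterministic Moore machine that outputs the verdict on every $u$. A formula is *monitorable* if every finite word has a finite extension with a verdict other than $????$. LTL monitors are defined in the same way from the Boolean semantics.

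A formula is *strictly tame* if no antecedent of an implication in it contains $\Box$ or $\mathbf R$. It is *tame* if it is strictly tame or an implication between two strictly tame formulas.

### 2.1 Evaluating Formulas Backwards

Let $\ell$ and $r$ be the values of the operands of an until or release at some position, and let $y$ be its own value at the next position. Its current value is then

$$\max\{r,\min\{\ell,y\}\}\qquad\text{for until,}\tag{1}$$

$$\min\bigl\{\max\{3,r\},\ \max\{\ell,\min\{r,1\},y\}\bigr\}\qquad\text{for release.}\tag{2}$$

Rule (1) is immediate. Rule (2) combines three consequences of the definition:

- The value is 4 iff $r=4$ and one of $\ell,y$ is 4.
- For $\theta\in\{2,3\}$, the value is at least $\theta$ iff one of $\ell,y$ is.
- The value is at least 1 iff one of $\ell,r,y$ is.

Whatever $y$ is, the current value is confined to an interval $I_{\mathbf U}(\ell,r)$ or $I_{\mathbf R}(\ell,r)$. We use this in three settings, each with its own set $\mathbb V$ of values. In all of them, $I_{\mathbf U}(\ell,r)=[r,\max\{\ell,r\}]$.

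**(a) rLTL.** Here $\mathbb V=[0,4]$. By (2), we have $I_{\mathbf R}(\ell,4)=[\max\{\ell,1\},4]$, and for $r\le3$,
$$I_{\mathbf R}(\ell,r)=\bigl[\min\{3,\max\{\ell,\min\{r,1\}\}\},\,3\bigr].$$

**(b) Strictly tame formulas.** Fix $\theta\in\{1,2,3\}$. Let $\pi_\theta$ send $[0,\theta-1]$ to 0, $[\theta,3]$ to 1, and 4 to 2. We record only the images of values under $\pi_\theta$, so $\mathbb V=[0,2]$.

These images can be computed on their own. Indeed, $\pi_\theta$ commutes with minimum and maximum, and $\pi_\theta(x)$ determines $\neg x$. Moreover, antecedents take only the values 0 and 4, and for those $x\to y$ equals $\neg x\vee y$. Applying $\pi_\theta$ to (2) shows that we may take $I_{\mathbf R}(\ell,2)=[\ell,2]$, and $I_{\mathbf R}(\ell,r)=[\min\{\ell,1\},1]$ for $r\le1$.

**(c) LTL.** Here $\mathbb V=\{0,1\}$. The release rule is $\min\{r,\max\{\ell,y\}\}$, so $I_{\mathbf R}(\ell,r)=[\min\{\ell,r\},r]$.

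Run a depth-first search from $\varphi$ through the graph of its distinct subformulas, visiting left operands first. Number the subformulas $\psi_1,\dots,\psi_n=\varphi$ in the order in which the search finishes them, so that operands precede the formulas using them. Let $\mathrm{val}(\sigma)\in\mathbb V^n$ list their values on $\sigma$.

In each setting, the rules above define for every letter $a$ a map $\delta_a\colon\mathbb V^n\to\mathbb V^n$ with $\mathrm{val}(a\sigma)=\delta_a(\mathrm{val}(\sigma))$. For $x=\delta_a(y)$, the following hold.

- **(E1)** If $\psi_j$ is a proposition or has a Boolean outermost operator, then $x_j$ is determined by $a$ and $x_1,\dots,x_{j-1}$.
- **(E2)** If $\psi_j=\mathbf X\psi_i$, then $x_j=y_i$, where $i<j$.
- **(E3)** If $\psi_j$ is a fixpoint formula whose operands have the values $\ell,r$ in $x$, then $x_j$ is determined by $\ell,r,y_j$. It lies in $I_{\mathbf U}(\ell,r)$ or $I_{\mathbf R}(\ell,r)$, according to the operator.

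For $u=a_1\cdots a_m$ we put $\delta_u=\delta_{a_1}\circ\dots\circ\delta_{a_m}$.

## 3 Construction of Small Monitors

Fix a formula $\varphi$, and let $n=|\varphi|$ and $k=k(\varphi)$. Propositions not occurring in $\varphi$ can be ignored, so we assume $2\le|\Sigma|\le2^n$. We proceed in three steps.

1. We construct a monitor whose states are the residuals of $\varphi$.
2. We bound the number of residuals in terms of certain *rigid* sets of vectors.
3. We bound the size of rigid sets.

**Step 1.** The *residual* of $u\in\Sigma^*$ is the function $\sigma\mapsto V(u\sigma,\varphi)$. Let $\mathcal R=\{\mathrm{val}(\sigma)\mid\sigma\in\Sigma^\omega\}$. Residuals correspond one-to-one to the tables
$$f_u\colon\mathcal R\to\mathbb V,\qquad f_u(y)=\delta_u(y)_n.$$
We have $f_{ua}=f_u\circ\delta_a$, and the image of $f_u$ determines the verdict on $u$. Hence the tables reachable from $f_\varepsilon$ form a monitor. The same holds for LTL.

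This construction is effective. For each subformula and truth value, a Büchi automaton accepting the words with that value can be built in time $2^{O(n)}$ [10; 8, Theorem 2]. Intersections and emptiness tests therefore yield $\mathcal R$ in time $2^{O(n^2)}$. The reachable tables can then be generated in time $2^{O(n)}$ each.

*Example 1.* For $\varphi=\Box s$, a letter containing $s$ acts on the value of $\varphi$ by $y\mapsto\max\{1,y\}$. Every other letter acts by $y\mapsto\min\{3,y\}$. The identity, these two maps, and their composition give four states, with the verdicts $????$, $???1$, $0???$, and $0??1$. This is the monitor of the running example in [8].

**Step 2.** Call $Y\subseteq\mathbb V^n$ *rigid* if it satisfies two conditions.

- If $\psi_j$ is not a fixpoint formula, then vectors in $Y$ that agree on the first $j-1$ coordinates also agree on coordinate $j$.
- Every $x\in Y$ satisfies the interval constraints in (E3).

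Without next operators, the image of each $\delta_a$ is rigid. With them, it need not be. The following lemma shows that, for long words, they cost only a constant factor.

**Lemma 1.** *Let $N\ge1$ bound the size of every rigid set. Then $|\delta_v(\mathbb V^n)|\le10N$ for every word $v$ of length $D=n^3$.*

*Proof.* Write $v=a_D\cdots a_1$. Choose a random vector $X^0$ such that $\delta_v(X^0)$ is uniform on $\delta_v(\mathbb V^n)$, and put $X^t=\delta_{a_t}(X^{t-1})$. Let $h_j(t)=H(X^t_1,\dots,X^t_j)$, where $H$ denotes entropy with natural logarithms.

By (E1)–(E3), the first $j$ coordinates of $X^t$ are a function of the first $j$ coordinates of $X^{t-1}$. Let $J$ be the set of indices of next formulas. For $j\in J$, the first $j-1$ coordinates of $X^{t-1}$ already suffice, and so
$$H(X^t_j\mid X^t_1,\dots,X^t_{j-1})=h_j(t)-h_{j-1}(t)\le h_{j-1}(t-1)-h_{j-1}(t).$$
Sum over $t\in[1,D]$ and $j\in J$. The right-hand sides telescope to at most $\sum_{j\le n}(j-1)\ln5<n^2$. Hence some $t\ge1$ satisfies
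$$\sum_{j\in J}H(X^t_j\mid X^t_1,\dots,X^t_{j-1})\le 1/n.$$

For each $j\in J$, predict $X^t_j$ from the preceding coordinates by a fixed most likely value. A distribution with largest probability $p$ has entropy at least $-\ln p\ge1-p$. Thus each prediction fails with probability at most the corresponding conditional entropy.

Let $Y$ consist of the vectors in the support of $X^t$ on which all predictions are correct. Then $\Pr[X^t\notin Y]\le1/n$. Moreover, $Y$ is rigid: the predictions take care of the next formulas, and (E1) and (E3) for the letter $a_t$ take care of the rest. Conditioning on whether $X^t\in Y$ gives
$$\ln|\delta_v(\mathbb V^n)|=H(X^D)\le H(X^t)\le\ln2+\ln N+\tfrac1n\cdot n\ln5=\ln(10N).\qquad\blacksquare$$

**Lemma 2.** *With $N$ as in Lemma 1, there are at most $2^{n^4+1}\cdot5^{10N}$ distinct tables $f_u$.*

*Proof.* There are at most $|\Sigma|^D\le2^{n^4}$ words shorter than $D$. Every other word has the form $u'v$ with $|v|=D$. Its table is determined by $v$ together with the restriction of $y\mapsto\delta_{u'}(y)_n$ to $\delta_v(\mathbb V^n)$. There are at most $2^{n^4}$ choices for $v$ and, by Lemma 1, at most $5^{10N}$ for the restriction. ∎

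**Step 3.** A vector in a rigid set is determined by its fixpoint coordinates, so we can always take $N=|\mathbb V|^k$. For a bound in $n$, note that an until has many possible values only if its left operand is large and its right operand is small. Freedom in one subformula therefore restricts others. We account for this with weights.

Let $\mathcal W$ be a finite nonempty set of functions $W\colon\mathbb V\to\mathbb R$ with $\frac12\le W\le1$. For $I\subseteq\mathbb V$, write $W(I)=\sum_{x\in I}W(x)$. For $F\colon\mathbb V\to\mathbb R_{\ge0}$, define
$$\|F\|=\min\Bigl\{\sum_{W\in\mathcal W}\lambda_W\ \Big|\ \lambda_W\ge0,\ F\le\sum_{W\in\mathcal W}\lambda_WW\Bigr\}.$$
This quantity is monotone and positively homogeneous, and it satisfies $\max F\le\|F\|\le2\max F$. For a nonnegative matrix $M$ indexed by $\mathbb V\times\mathbb V$, put
$$\|M\|=\bigl\|\,\ell\mapsto\|M(\ell,\cdot)\|\,\bigr\|.$$
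For $W',W''\in\mathcal W$, it follows that
$$M(\ell,r)\le c\,W'(\ell)\,W''(r)\text{ for all }\ell,r\quad\Longrightarrow\quad\|M\|\le c.\tag{3}$$

We call $\mathcal W$ *$c$-admissible* if $\|M\|\le c$ holds for the all-ones matrix and for all matrices $M(\ell,r)=W(I_{\mathbf U}(\ell,r))$ and $M(\ell,r)=W(I_{\mathbf R}(\ell,r))$ with $W\in\mathcal W$.

**Lemma 3.** *If a $c$-admissible set exists, then every rigid set $Y$ has at most $2c^n$ elements.*

*Proof.* Let $Y_j$ be the set of prefixes of length $j$ of vectors in $Y$. The subtree of $\psi_j$ in the depth-first search tree occupies an interval $[i+1,j]$ of indices. We prove by induction on $j$ that, for all $x\in Y_i$ and $F\ge0$,
$$\sum_{x'\in Y_j\text{ extending }x}F(x'_j)\le c^{\,j-i}\,\|F\|.\tag{4}$$
By the definition of $\|F\|$, it suffices to bound the sum by $c^{j-i}$ when $F=W\in\mathcal W$.

Regard the operand of a unary operator as its right operand, and treat missing operands as constants. The interval $[i+1,j-1]$ splits into the search subtree $[i+1,h]$ of the left operand and the search subtree $[h+1,j-1]$ of the right operand.

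A part is empty if the operand is missing or was visited earlier. In that case its value is already determined by the coordinates before that part. The corresponding sum then has a single term, which is at most $\|F\|$. So, by this observation or by induction, the analogue of (4) holds for each of the two parts, with $F$ applied to the value of the operand.

If $\psi_j$ is a fixpoint formula, let $M(\ell,r)$ be the $W$-weight of its interval. Otherwise, let $M$ be the all-ones matrix. By rigidity, the extensions of a prefix in $Y_{j-1}$ with operand values $\ell,r$ contribute at most $M(\ell,r)$ to the sum.

Fix a prefix in $Y_h$, which fixes $\ell$. Summing over the right part gives at most $c^{j-1-h}\|M(\ell,\cdot)\|$. Summing this over the left part gives at most
$$c^{j-1-h}\,c^{h-i}\,\|M\|\le c^{j-i}.$$
This proves (4). The lemma is the case $j=n$, $i=0$, and $F=1$. ∎

**Lemma 4.** *There are $c$-admissible sets for $c=3.8$ in setting (a), for $c=1+\sqrt2$ in setting (b), and for $c=\gamma$ in setting (c).*

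*Proof.* *Setting (a).* Take $\mathcal W=\{A/20,\,B/20,\,C/20\}$, where
$$A=(11,11,15,18,20),\quad B=(20,18,15,11,11),\quad C=(17,13,13,13,19).$$
We apply (3) with the pair $A,B$ for until and for the all-ones matrix, and with the pair $B,C$ for release. Since $3.8\cdot(11/20)^2>1$, the required inequality holds for every matrix entry that is at most 1. This settles the all-ones matrix and all one-element intervals.

For each longer interval, the sums of $A$, of $B$, and of $C$ over it must be at most $0.19\,A(\ell)B(r)$ for until, and at most $0.19\,B(\ell)C(r)$ for release. The table lists the largest of the three sums. It also lists the smallest of these bounds among the pairs $(\ell,r)$ that produce the interval.

| Interval | Largest sum | Bound for until | Bound for release |
|---|---|---|---|
| $[0,1]$ | 38 | 41.8 | does not occur |
| $[0,2]$ | 53 | 57 | does not occur |
| $[0,3]$ | 64 | 68.4 | 64.6 |
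| $[0,4]$ | 75 | 76 | does not occur |
| $[1,2]$ | 33 | 51.3 | does not occur |
| $[1,3]$ | 44 | 61.56 | 44.46 |
| $[1,4]$ | 64 | 68.4 | 64.98 |
| $[2,3]$ | 33 | 51.3 | 37.05 |
| $[2,4]$ | 53 | 57 | 54.15 |
| $[3,4]$ | 38 | 41.8 | 39.71 |

*Setting (b).* Put $s=1/\sqrt2$ and take $\mathcal W=\{A,B\}$ with $A=(s,s,1)$ and $B=(1,s,s)$. Intervals with one, two, and three elements have weight at most $1\le cs^2$, $1+s=cs$, and $1+2s=c$, respectively.

Apply (3) with the product $A(\ell)B(r)$ for until and for the all-ones matrix, and with $B(\ell)A(r)$ for release. These products are always at least $s^2$. They are at least $s$ when the interval has two elements, and they equal 1 when it has three.

*Setting (c).* Take $\mathcal W=\{A,B\}$ with $A=(1/\gamma,1)$ and $B=(1,1/\gamma)$. As $A+B=(\gamma,\gamma)$, the all-ones matrix satisfies $\|M\|\le(2/\gamma)^2<\gamma$.

For until, row $\ell=0$ of the matrix is $W$ itself, and row $\ell=1$ is at most $(\gamma,1)=\gamma B$. Hence $\|M\|\le\|(1,\gamma)\|=\|\gamma A\|\le\gamma$. For release, row 1 is $W$ and row 0 is at most $\gamma A$. Hence $\|M\|\le\|\gamma B\|\le\gamma$. ∎

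The three steps combine into our upper bound.

**Theorem 1.** *Let $\varphi$ have size $n$ and $k$ fixpoint subformulas. One can construct a monitor for $\varphi$ with $2^{O(N+n^4)}$ states, where*

1. *$N=\min\{5^k,\ 3.8^n\}$ if $\varphi$ is an rLTL formula,*
2. *$N=\min\{3^k,\ (1+\sqrt2)^n\}$ if $\varphi$ is a tame rLTL formula, and*
3. *$N=\min\{2^k,\ \gamma^n\}$ if $\varphi$ is an LTL formula.*

*Proof.* We use the monitor from Step 1. Items 1 and 3 follow from Lemmas 2–4 and the bound $|\mathbb V|^k$ on rigid sets.

For Item 2, a truth value is determined by its images under $\pi_1,\pi_2,\pi_3$. A residual of a strictly tame formula is thus determined by three tables from setting (b). A residual of an implication between two such formulas is determined by six. So the number of residuals is at most the sixth power of the bound that Lemmas 2–4 give for setting (b). ∎

Since the minimal monitor is unique, these bounds also apply to the minimized monitors of [8].

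## 4 Lower Bounds

We now show that the base five in $k$ is optimal, and that rLTL exceeds the bound we proved for LTL.

**Theorem 2.** *There are monitorable rLTL formulas over two propositions with the following properties.*

1. *For every $k\ge7$, some such formula has size $O(k)$ and at most $k$ fixpoint subformulas, and each of its monitors has at least $2^{5^{k-6}}$ states.*
2. *For every sufficiently large $n$, some such formula has size at most $n$, and each of its monitors has at least $2^{1.63^n}$ states.*

Both proofs treat a formula as a storage device that processes a word from right to left. We first set up this point of view.

### 4.1 Signals and Storage

Propositions are two-valued, so the intermediate truth values have to be generated. Fix propositions $g$ and $h$, and put
$$\kappa_1=\Box g,\qquad\kappa_2=\Box h,\qquad\kappa_3=\Box\neg g.$$
Call $\sigma$ *calibrating* if $V(\emptyset\sigma,\kappa_i)=i$ for $i=1,2,3$. For every $L\ge2$, the word
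$$\tau_L=\{g\}\,\emptyset^{L-1}\,(\{h\}\,\emptyset^{L-1})^\omega$$
is calibrating.

Suppose that no letter of the finite word $w$ contains $g$ or $h$. The two maps in Example 1 are idempotent. Hence, at every position of $w$ in $w\sigma$, the formula $\kappa_i$ has the value $V(\emptyset\sigma,\kappa_i)$. At these positions,
$$\mathit{cal}=\neg(\kappa_1\to(g\wedge\neg g))\wedge\neg(\kappa_2\to\kappa_1)\wedge\neg(\kappa_3\to\kappa_2)\wedge\neg\kappa_3$$
tests whether $0<\kappa_1<\kappa_2<\kappa_3<4$. It has value 4 if $\sigma$ is calibrating, and value 0 otherwise.

A *signal* is a formula
$$(p_1\wedge\kappa_1)\vee(p_2\wedge\kappa_2)\vee(p_3\wedge\kappa_3)\vee\chi,\qquad\chi\in\{p_4,\neg p_4\},$$
with four private propositions $p_1,\dots,p_4$. If $\sigma$ is calibrating, each letter of $w$ can set any collection of signals to any values, independently. A signal is *at rest* if the letter contains none of its private propositions. Its *rest value* is 0 if $\chi=p_4$ and 4 if $\chi=\neg p_4$. When we describe a letter, all signals not mentioned are at rest.

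A *padding* of a word is obtained by inserting any number of letters $\emptyset$.

**Definition 1.** Let $\mu$ be a formula built from signals, and consider letters over their private propositions. We say that $\mu$ *stores* a finite set $Z$ if there are a set $Q$ of such letters with $\emptyset\in Q$, finite words $w_z$ of such letters, and pairwise distinct maps $\mathrm{ans}_z\colon Q\to[0,4]$, for $z\in Z$, such that
$$V(q\,u\,w\,\sigma,\mu)=\mathrm{ans}_z(q)$$
for all $z\in Z$, $q\in Q$, $u\in Q^*$, paddings $w$ of $w_z$, and calibrating $\sigma$.

Intuitively, $w_z$ writes $z$, and the letters in $Q$ query it without changing it.

**Lemma 5.** *Let $\mu$ be built from $s$ signals and store $Z$. Then there is a monitorable formula $\varphi$ over two propositions with $|\varphi|\le|\mu|+O(s)$ and $k(\varphi)\le k(\mu)+3$, all of whose monitors have at least $2^{|Z|}$ states.*

*Proof.* Take a fresh signal $\rho$ and fresh propositions $\mathit{start}$, $\mathit{stop}$, $\mathit{test}$, $\mathit{end}$, and $\mathit{kill}$. Define
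$$\mathit{miss}=\mathit{test}\wedge\neg\bigl((\mu\to\rho)\wedge(\rho\to\mu)\bigr),$$
$$\varphi'=\mathit{cal}\ \wedge\ \neg\Diamond\mathit{kill}\ \wedge\ \bigl(\neg\mathit{end}\ \mathbf U\ (\mathit{start}\wedge(\neg\mathit{miss}\ \mathbf U\ \mathit{stop}))\bigr).$$
Both formulas take only the values 0 and 4. The first holds exactly at the test positions where $\mu$ and $\rho$ differ.

*Encoding sets.* The *block* of $z'\in Z$ begins with $\{\mathit{start}\}$ and ends with $\{\mathit{stop}\}$. In between, it has one letter for each $q\in Q$, obtained from $q$ by adding $\mathit{test}$ and setting $\rho$ to $\mathrm{ans}_{z'}(q)$. For $S\subseteq Z$, let $u_S$ consist of the blocks of all elements of $S$, followed by $\{\mathit{end}\}$.

Consider a padding of $u_Sw_z$, followed by any $\sigma$. If $\sigma$ is not calibrating, then $\varphi'$ has value 0. If it is, then by Definition 1 the block of $z'$ contains no miss exactly when $\mathrm{ans}_{z'}=\mathrm{ans}_z$, that is, when $z'=z$. The outer until cannot be fulfilled at or after the letter $\{\mathit{end}\}$. We obtain:

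- (i) If $z\notin S$, then $\varphi'$ has value 0 for every $\sigma$.
- (ii) If $z\in S$, then $\varphi'$ has value 4 for $\sigma=\tau_L$, for every $L\ge2$.

*Two propositions.* Let $o_1,\dots,o_L$ be the propositions of $\varphi'$, so $L=O(s)$. Obtain $\varphi$ by replacing each $o_i$ with $\mathit{mark}\wedge\mathbf X^{i-1}\mathit{bit}$. This adds $O(L)$ subformulas and no fixpoint subformula. Since the $\kappa_i$ already occur in $\mu$, the bounds on $|\varphi|$ and $k(\varphi)$ follow.

Evaluating the $L$ replacement formulas at each position *decodes* an infinite word over $\mathit{mark}$ and $\mathit{bit}$ into one over the $o_i$. The value of $\varphi$ on a word equals the value of $\varphi'$ on its decoding.

Encode a letter $a$ by a word $\mathrm{enc}(a)$ of length $L$. In it, $\mathit{mark}$ holds only in the first letter, and $\mathit{bit}$ holds in the $i$-th letter iff $o_i\in a$. Every infinite word beginning with $\mathrm{enc}(w)$ decodes to one beginning with a padding of $w$. Moreover, $\mathrm{enc}(\{g\}\{h\}^\omega)$ decodes to $\tau_L$.

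By (i) and (ii), the verdict on $\mathrm{enc}(u_S)\,\mathrm{enc}(w_z)$ is $0000$ iff $z\notin S$. The $2^{|Z|}$ words $\mathrm{enc}(u_S)$ thus lead to distinct states in every monitor. Finally, appending $\mathrm{enc}(\{\mathit{kill}\})$ to any finite word gives the verdict $0000$, so $\varphi$ is monitorable. ∎

### 4.2 Five Values per Fixpoint Subformula

*Proof of Theorem 2.1.* Let $m=k-6$. For $i\in[1,m]$, take a signal $\alpha_i$ with rest value 4 and signals $\beta_i,c_i$ with rest value 0. Put
$$\mu=\bigvee_{i=1}^m\bigl((\alpha_i\,\mathbf U\,\beta_i)\wedge c_i\bigr).$$
For $z\in[0,4]^m$, let $w_z$ be a single letter setting $\alpha_i=\beta_i=z_i$ for all $i$. By (1), the $i$-th until has value $z_i$ there.

Let $Q$ consist of the letters that leave all $\alpha_i$ and $\beta_i$ at rest. By (1), these letters preserve the values of the untils. The letter that sets only $c_i=4$ gives $\mu$ the value $z_i$. Hence $\mu$ stores $[0,4]^m$. Since $|\mu|=O(m)$ and $k(\mu)=m+3$, Lemma 5 gives the claim. ∎

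### 4.3 Storing Data in Few Subformulas

The preceding formula spends three signals on every until. To exceed the base $\gamma$, we arrange the untils in a grid and share signals along its rows and columns.

**Lemma 6.** *For every $m\ge1$, some formula of size $5m^2+O(m)$, built from $O(m)$ signals, stores a set of at least $11.6^{m(m-1)}$ elements.*

*Proof.* For $i\in[1,m]$, take signals $\alpha_i,c_i,d_i$ with rest value 4 and a signal $\beta_i$ with rest value 0. For $j\in[2,2m]$, take a signal $e_j$ whose rest value is 4 for even $j$ and 0 for odd $j$. The *cells* of row $i$ are
$$s_{i,1}=\alpha_i\,\mathbf U\,\beta_i,\qquad s_{i,j}=\begin{cases}e_j\ \mathbf U\ s_{i,j-1}&\text{for even }j,\\ s_{i,j-1}\ \mathbf U\ e_j&\text{for odd }j\ge3,\end{cases}$$
where $j\le2m$. Let
$$\mu=\bigwedge_{i=1}^m\Bigl(d_i\vee\bigwedge_{j=1}^m\bigl((s_{i,2j}\to c_j)\vee s_{i,2j-1}\bigr)\Bigr).$$
This formula has $2m^2$ cells, $m^2$ implications, $m^2$ inner disjunctions, $m(m-1)$ inner conjunctions, and $O(m)$ further subformulas.

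A *zigzag* is a sequence $y_1\le y_2\ge y_3\le\dots\le y_{2m}$ of truth values. Let $Z$ be the set of $m\times2m$ arrays whose rows are zigzags, with entries at most 3 in odd columns and at least 1 in even columns. Let $Q$ consist of the letters that leave all $\alpha_i$, $\beta_i$, and $e_j$ at rest.

*Holding.* Let $x$ be the values of the cells of row $i$ at some position, and let $y$ be their values at the next position. Writing signals for their current values, (1) gives $x_1=\max\{\beta_i,\min\{\alpha_i,y_1\}\}$ and
$$x_j=\begin{cases}\max\{x_{j-1},\min\{e_j,y_j\}\}&\text{for even }j,\\ \max\{e_j,\min\{x_{j-1},y_j\}\}&\text{for odd }j\ge3.\end{cases}\tag{5}$$
If $e_j$ is at rest, then $x_j$ is $\max\{x_{j-1},y_j\}$ for even $j$ and $\min\{x_{j-1},y_j\}$ for odd $j$. Therefore, letters in $Q$ preserve every zigzag.

*Writing.* Fix $z\in Z$. We use two kinds of letters.

- For even $j$, the letter $\mathrm{raise}_j$ sets $\alpha_i=\beta_i=4$ for all $i$, and $e_2=\dots=e_j=4$.
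- For any $j$, the letter $\mathrm{copy}_j$ sets $\alpha_i=\beta_i=z_{i,j}$ for all $i$, and $e_l=0$ for $2\le l\le j$.

Read from right to left, the word $w_z$ is
$$\mathrm{raise}_{2m},\ \mathrm{copy}_{2m},\ \mathrm{copy}_{2m-1},\ \ \dots,\ \ \mathrm{raise}_2,\ \mathrm{copy}_2,\ \mathrm{copy}_1 .$$
We claim that row $i$ has the values
$$(4,\dots,4,\,z_{i,j+1},\dots,z_{i,2m})\ \text{ at }\mathrm{raise}_j,\qquad(z_{i,j},\dots,z_{i,j},\,z_{i,j+1},\dots,z_{i,2m})\ \text{ at }\mathrm{copy}_j .$$
All these sequences are zigzags, so padding does not affect them. We prove the claim by induction from right to left.

At $\mathrm{raise}_j$, the first $j$ cells become 4 by (5), whatever their values at the next position.

At $\mathrm{copy}_j$, the values $y_1,\dots,y_j$ are all at least $z_{i,j}$. Indeed, they equal 4 if $j$ is even, and they equal $z_{i,j+1}\ge z_{i,j}$ if $j$ is odd. Hence (5) propagates $x_1=z_{i,j}$ through the first $j$ cells.

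In both cases, the signals $e_l$ with $l>j$ are at rest, and $y_l=z_{i,l}$ for these $l$. Since the claimed sequence is a zigzag, (5) leaves these cells unchanged. This proves the claim. In particular, the cells hold $z$ at $\mathrm{copy}_1$.

*Reading.* Suppose that the cells hold $z$, and take the letter in $Q$ that sets $d_i=0$ and $c_j=t$. All conjuncts for other rows and columns have value 4. So $\mu$ has the value
$$(z_{i,2j}\to t)\vee z_{i,2j-1}=\begin{cases}4&\text{if }t\ge z_{i,2j},\\ \max\{t,z_{i,2j-1}\}\le3&\text{otherwise.}\end{cases}$$
The least $t$ with answer 4 is $z_{i,2j}$. As $z_{i,2j}\ge1$, the answer for $t=0$ is $z_{i,2j-1}$. The answers thus determine $z$, and $\mu$ stores $Z$.

*Counting.* Between consecutive even-column entries $a,a'\in[1,4]$, there are $\min\{a,a',3\}+1$ choices for the odd-column entry. These numbers form the matrix
$$T=\begin{pmatrix}2&2&2&2\\2&3&3&3\\2&3&4&4\\2&3&4&4\end{pmatrix}.$$
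For $v=(7,10,12,12)^{\mathsf T}$, we have $Tv=(82,116,140,140)^{\mathsf T}\ge11.6\,v$. The first entry of a row can always be 0, so the number of possible rows is at least
$$\mathbf 1^{\mathsf T}T^{m-1}\mathbf 1\ \ge\ \tfrac1{12}\mathbf 1^{\mathsf T}T^{m-1}v\ \ge\ 11.6^{m-1}.$$
The $m$ rows are chosen independently, which gives the bound on $|Z|$. ∎

*Proof of Theorem 2.2.* Lemmas 5 and 6 give formulas of size at most $5m^2+O(m)$. Choose the largest $m$ for which this bound is at most $n$. Then $m(m-1)\ge n/5-O(\sqrt n)$. Since $1.63^5<11.51<11.6$, we have $|Z|\ge1.63^n$ for all sufficiently large $n$. ∎

Comparing Theorem 2.2 with Theorem 1.3 separates the two logics.

**Corollary 1.** *Let $M_{\mathrm{rLTL}}(n)$ and $M_{\mathrm{LTL}}(n)$ be the largest sizes of minimal monitors for formulas of size at most $n$. Then*
$$\frac{\log M_{\mathrm{rLTL}}(n)}{\log M_{\mathrm{LTL}}(n)}=\Omega\bigl((1.63/\gamma)^n\bigr).$$
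*In particular, $M_{\mathrm{rLTL}}(n)$ is not bounded by any polynomial in $M_{\mathrm{LTL}}(n)$.*

This is consistent with [8], as both functions are $2^{2^{\Theta(n)}}$. The corollary concerns the constant hidden in that notation, and so it is specific to measuring size by distinct subformulas.

### 4.4 Büchi Automata

Finally, the bound $2^{O(3.8^n)}$ could not have been obtained by shrinking the Büchi automata used in [8].

**Theorem 3.** *For every $m\ge1$, there is an rLTL formula of size $m+O(1)$ over seven propositions such that every nondeterministic Büchi automaton accepting exactly the words with value $1111$ has at least $5^m$ states.*

*Proof.* For a signal $c$, take
$$\neg\Diamond\bigl(\mathit{test}\wedge\neg((c\to\mathbf X^mc)\wedge(\mathbf X^mc\to c))\bigr).$$
For $x\in[0,4]^m$, let $v_x$ be a word of length $m$ that sets $c$ to $x_1,\dots,x_m$ in turn. Obtain $u_x$ from $v_x$ by adding $\mathit{test}$ to every letter. Then $u_xv_y\tau_2$ has value 4 iff $x=y$.

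For each $x$, fix an accepting run on $u_xv_x\tau_2$. If the runs for two vectors $x\ne y$ were in the same state after $m$ letters, the automaton would also accept $u_xv_y\tau_2$. Hence there are at least $5^m$ states. ∎

## 5 Conclusion

We reduced the bound on the size of rLTL monitors from $2^{O(5^n)}$ to $2^{O(3.8^n)}$. For formulas of size polynomial in the number $k$ of fixpoint subformulas, we determined the worst case to be $2^{\Theta(5^k)}$. We also showed that robust semantics has a superpolynomial worst-case cost over LTL in both parameters.

The optimal base in $n$ remains open, between $1.63$ and $3.8$. Our upper bound counts the information that a formula can hold over a long word. It does not charge for reading that information, although reading accounts for three fifths of the subformulas in Lemma 6. Accounting for this cost is a natural next step. In particular, we do not know whether $2^{O(2^n)}$ states suffice for every rLTL formula.
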